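\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
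\newcommand{\cR}{\mathcal{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\intO}[1]{\int_\Omega #1\dx}
\newcommand{\intQ}[1]{\int_Q #1\dx\dt}

\title{Ballistic energy method for the Navier--Stokes--Fourier system without radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions, for large data, to the three-dimensional Navier--Stokes--Fourier system with temperature dependent viscosities and no radiation term in the equation of state. The pressure is $a\vr^\gamma+R\vr\vt$ with $\gamma>3$. The viscosities are bounded and vary, on the logarithmic scale, at most half as fast as the primitive of the heat conductivity. The solutions satisfy the entropy inequality and conserve the total energy. The main step is the strong convergence of the approximate temperatures inside the vacuum. It follows from a ballistic energy inequality in which the matter plays the part of a penalized region surrounding the vacuum.
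\end{abstract}

\tableofcontents

\section{Introduction}

The density $\vr$, the temperature $\vt$ and the velocity $\vu$ of a compressible, viscous and heat conducting fluid obey the \emph{Navier--Stokes--Fourier system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p&=\Div\bS,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)+\Div\frac{\vq}{\vt}&=\frac1\vt\Big(\bS:\bD\vu-\frac{\vq\cdot\nabla\vt}{\vt}\Big).\label{i3}
\end{align}
Here $p$ is the pressure, $s$ the entropy, $\bS$ the viscous stress, $\vq$ the heat flux, and $\bD\vu$ the symmetric part of $\nabla\vu$. We work in an insulated container $\Omega\subset\mathbb R^3$:
\begin{equation}\label{i4}
\vu|_{\partial\Omega}=0,\qquad \vq\cdot\mathbf n|_{\partial\Omega}=0.
\end{equation}

The large data theory of Feireisl \cite{F2} and of Feireisl and Novotn\'y \cite{FN} allows the viscosities to depend on the temperature, provided that the pressure and the internal energy contain a radiation term proportional to $\vt^4$. This term is needed because a weak solution may have a vacuum $\{\vr=0\}$ of positive measure. Without radiation, neither \eqref{i2} nor \eqref{i3} contains a time derivative there. Approximate temperatures and velocities may then oscillate together in time, and the weak limit of $\bS$ is not identified. Existence without radiation is recorded as open by Baer and Vasseur \cite{BV}, and recently by Faile, Lacroix-Violet and Vasseur \cite{FLV}, who point to the temperature dependent viscosity as the source of difficulty.

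For constant viscosities the stress is linear, and Feireisl \cite{F1} obtained solutions satisfying a thermal energy inequality by redefining the temperature in the vacuum. Bresch and Desjardins \cite{BD} exclude the vacuum by a singular cold pressure and special density dependent viscosities. Existence statements with temperature dependent viscosities and no radiation, in the formulation of \cite{F1}, were published by Hu and Wang \cite{HW} and by Wang and Zuo \cite{WZ}. They build on the compactness method of \cite{F1}, which controls the temperature where the limit density is positive. We know of no earlier argument that identifies the stress in the vacuum, and we do not use these two results.

Our argument has a parallel in the penalization method of Basari\'c, Feireisl, Luk\'a\v cov\'a-Medvi\v dov\'a, Mizerov\'a and Yuan \cite{BFLMY}. They enforce Dirichlet conditions by a friction and a heat source of strength $1/\ep$ acting outside the fluid domain. These singular terms have a good sign in the balance of the \emph{ballistic energy} of \cite{CF}, because the test temperature agrees with the prescribed one on the penalized set.

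We also use a ballistic energy, with the vacuum in place of the domain and the matter in place of the penalized set. Over a time interval of length $h$, inertia and heat capacity act as a friction and a heat source of strength $\vr/h$. They have a good sign if the test functions agree with the solution on $\{\vr>0\}$ at the beginning of the interval. No regularity of the vacuum boundary is involved. This leads to two results.

\begin{itemize}
\item For $\gamma>3$, the elastic pressure $\vr^\gamma$ is square integrable at almost every time, and at almost every time the mechanical energy decreases no faster than the work of the stress permits.
\item A ballistic energy inequality holds in the temperature scale $\sqrt{K(\vt)}$, where $K$ is the primitive of the heat conductivity, with a weak limit as the test temperature. It shows that oscillations of the temperature in the vacuum would make the mechanical energy decrease faster than that.
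\end{itemize}

Together they give strong convergence of the temperature in the whole domain, and hence the existence of weak solutions. Several auxiliary ideas are borrowed. The compactness of the density is due to Lions \cite{L} and, for variable viscosities, to Feireisl \cite{F2}. Comparing the limit of the energy balances with the energy balance of the limit is Minty's device, used for compressible fluids by Bresch and Burtea \cite{BB}. The convexity argument for time differences goes back to Alt and Luckhaus \cite{AL}. The symmetrization of quotients of two positive functions is familiar from Brezis and Oswald \cite{BO}.

Section~\ref{M} contains the hypotheses and the main theorem. Approximate solutions and their bounds are given in Section~\ref{U}. The mechanical energy is studied in Section~\ref{E}, and the limit is carried out in Section~\ref{C}.

\section{Constitutive relations, weak solutions, main result}\label{M}

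Throughout, $\Omega\subset\mathbb R^3$ is a smooth bounded domain, $T>0$ is arbitrary, $Q=(0,T)\times\Omega$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$.

\subsection{Equation of state}

The fluid is a perfect gas with an additional elastic pressure:
\begin{equation}\label{M1}
p=a\vr^\gamma+R\vr\vt,\qquad e=\frac{a}{\gamma-1}\vr^{\gamma-1}+c_v\vt,\qquad s=c_v\log\vt-R\log\vr,\qquad\gamma>3.
\end{equation}
The values of the positive constants $a$, $R$, $c_v$ play no role, and we set them equal to one.

\subsection{Transport coefficients}

The stress and the heat flux are
\[
\bS(\vt,\bD)=2\mu(\vt)\Big(\bD-\frac13\operatorname{tr}\bD\,\mathbb I\Big)+\eta(\vt)\operatorname{tr}\bD\,\mathbb I,\qquad \vq=-\kappa(\vt)\nabla\vt.
\]
The functions $\mu,\eta$ are Lipschitz on $[0,\infty)$, $\kappa\in C^2[0,\infty)$, and
\begin{equation}\label{M2}
0<\underline\mu\le\mu\le\Ov\mu,\qquad 0\le\eta\le\Ov\eta,\qquad
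0<\underline\kappa(1+\vt^\beta)\le\kappa(\vt)\le\Ov\kappa(1+\vt^\beta),\quad\beta\ge2.
\end{equation}
Put
\[
K(\vt)=\int_0^\vt\kappa(z)\D z,\qquad w(\vt)=\sqrt{K(\vt)}.
\]
We assume that
\begin{equation}\label{M3}
2K|\mu'|\le\kappa\mu,\qquad 2K|\eta'|\le\kappa\eta\qquad\text{a.e. in }(0,\infty).
\end{equation}
Equivalently, $\mu w$ and $\eta w$ are nondecreasing, while $\mu/w$ and $\eta/w$ are nonincreasing.

\subsection{Weak solutions}

The initial data are measurable and satisfy
\begin{equation}\label{M4}
0\le\vr_0\in L^\gamma(\Omega),\quad\intO{\vr_0}>0,\quad \vm_0=\sqrt{\vr_0}\,\vv_0,\quad\vv_0\in L^2(\Omega),\quad 0<\underline\vt\le\vt_0\le\Ov\vt,
\end{equation}
where $\vv_0=0$ on $\{\vr_0=0\}$. Thus a vacuum may be present from the start. We denote the \emph{mechanical energy} and the initial total energy by
\[
E(t)=\intO{\Big(\frac12\vr|\vu|^2+\frac{\vr^\gamma}{\gamma-1}\Big)},\qquad
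\mathcal E_0=\intO{\Big(\frac12|\vv_0|^2+\frac{\vr_0^\gamma}{\gamma-1}+\vr_0\vt_0\Big)}.
\]
The notion of solution is that of \cite{FN}.

\begin{Definition}[\bf Weak solution]\label{MD}
Let $\vr\ge0$ and $\vt>0$ a.e. in $Q$, with
\[
\vr\in C([0,T];L^1)\cap L^\infty(0,T;L^\gamma),\qquad\vu\in L^2(0,T;W_0^{1,2}),\qquad\vt,\log\vt\in L^2(0,T;W^{1,2}).
\]
We call $(\vr,\vt,\vu)$ a \emph{weak solution} of \eqref{i1}--\eqref{i4} if all integrands below are integrable and the following holds.
\begin{itemize}
\item[(i)] \emph{Renormalized equation of continuity.} For $b\in C^1[0,\infty)$ with bounded derivative and $\varphi\in C_c^1([0,T)\times\Ov\Omega)$,
\begin{equation}\label{M5}
\intQ{\Big[b(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)+\big(b(\vr)-\vr b'(\vr)\big)\varphi\Div\vu\Big]}=-\intO{b(\vr_0)\varphi(0)}.
\end{equation}
\item[(ii)] \emph{Momentum equation.} For $\bphi\in C_c^1([0,T)\times\Omega;\mathbb R^3)$,
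\[
\intQ{\Big[\vr\vu\cdot\partial_t\bphi+\big(\vr\vu\otimes\vu+p\,\mathbb I-\bS(\vt,\bD\vu)\big):\nabla\bphi\Big]}=-\intO{\vm_0\cdot\bphi(0)}.
\]
\item[(iii)] \emph{Entropy inequality.} For $0\le\varphi\in C_c^1([0,T)\times\Ov\Omega)$,
\begin{multline*}
\intQ{\Big[\vr s(\partial_t\varphi+\vu\cdot\nabla\varphi)+\frac\vq\vt\cdot\nabla\varphi
+\frac\varphi\vt\Big(\bS:\bD\vu-\frac{\vq\cdot\nabla\vt}\vt\Big)\Big]}\\
\le-\intO{\vr_0s(\vr_0,\vt_0)\varphi(0)}.
\end{multline*}
\item[(iv)] \emph{Conservation of energy.} $E(t)+\intO{\vr\vt(t)}=\mathcal E_0$ for a.a. $t\in(0,T)$.
\end{itemize}
\end{Definition}

\subsection{Main result}

\begin{Theorem}[\bf Global existence without radiation]\label{MT}
Assume \eqref{M1}--\eqref{M4}. Then problem \eqref{i1}--\eqref{i4} has a weak solution in $(0,T)\times\Omega$. Its mechanical energy coincides a.e. with a function of bounded variation, and for a.a. $t\in(0,T)$
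\begin{equation}\label{M6}
\vr^\gamma(t)\in L^2(\Omega),\qquad E'(t)=\intO{\big(\vr\vt\Div\vu-\bS(\vt,\bD\vu):\bD\vu\big)}.
\end{equation}
\end{Theorem}

\begin{Remark}
Condition \eqref{M3} does not involve the data and puts no bound on $\Ov\mu/\underline\mu$. It holds for
\[
\kappa=\kappa_0(1+\vt)^\beta,\qquad\mu=\mu_0\big(1+\min\{\vt,\vt_*\}\big)^\alpha,\qquad\eta=\eta_0\mu,\qquad 2|\alpha|\le\beta+1,
\]
with arbitrarily large $\vt_*$. This includes the exponents $\alpha\in[\frac12,1]$ of kinetic theory.
\end{Remark}

\begin{Remark}
For the pressure \eqref{M1}, the constant viscosity theory of \cite{F1} requires $\gamma\ge3$ and $\beta\ge2$. Theorem~\ref{MT} covers this range except for $\gamma=3$. It does not cover viscosities that are unbounded as $\vt\to\infty$.
\end{Remark}

\subsection{Auxiliary results}

We use the following known facts.

\begin{itemize}
\item[(A)] \emph{Renormalization} \cite{DL,L}. Let $0\le\vr\in L^\infty(0,T;L^\gamma)$ and $\vu\in L^2(0,T;W^{1,2}_0)$, extended by zero, solve \eqref{i1} in $\mathcal D'((0,T)\times\mathbb R^3)$. Then $\vr\in C([0,T];L^q)$ for $q<\gamma$, and \eqref{M5} holds with $\vr_0=\vr(0)$. It also holds for $b=\vr\log\vr$.

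\item[(B)] \emph{Bogovskii operator} \cite{GHH}. There is a linear operator $\cB$ with $\Div\cB z=z-|\Omega|^{-1}\intO z$ such that, for $1<q<\infty$,
\[
\|\cB z\|_{W_0^{1,q}}\le c\|z\|_q,\qquad\|\cB z\|_q\le c\|z\|_{(W^{1,q'}(\Omega))^*}.
\]

\item[(C)] \emph{Lipschitz truncation} \cite{DMS}. Let $\vv\in W_0^{1,2}(\Omega)$, and let $m\in L^2$ be the Hardy--Littlewood maximal function of $|\nabla\vv|$. For each $h>0$ there is $\vV\in W_0^{1,\infty}(\Omega)$ with $|\nabla\vV|\le c/h$ and $\vV=\vv$ a.e. on $\{m\le1/h\}$.

\item[(D)] \emph{Commutators} \cite{FN,T}. Let $\cR=\nabla^2\Delta^{-1}$ on $\mathbb R^3$. Suppose that $r_j\to r$ weakly in $L^{q_1}$ and $\vv_j\to\vv$ weakly in $L^{q_2}$, where $1/q=1/q_1+1/q_2<1$. Then
\[
r_j\cR[\vv_j]-\cR[r_j]\vv_j\to r\cR[\vv]-\cR[r]\vv\quad\text{weakly in }L^q.
\]
Moreover, for $\xi\in C_c(\mathbb R^3)$ the commutator $[\xi,\cR]$ is compact on $L^2(\mathbb R^3)$.

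\item[(E)] \emph{Poincar\'e inequality.} Let $\vr\ge0$, $q\in\{1,2\}$ and $0<\omega\le1$. Then
\[
\|v\|_{W^{1,q}}\le c\Big(\|\nabla v\|_q+\Big(\intO{\vr|v|^\omega}\Big)^{1/\omega}\Big),
\]
where $c$ depends on $\vr$ only through a lower bound for $\|\vr\|_1$ and an upper bound for $\|\vr\|_3$. To see this, integrate $|v_\Omega|^\omega\le|v|^\omega+|v-v_\Omega|^\omega$ against $\vr$, with $v_\Omega$ the mean of $v$.
\end{itemize}

\section{Approximate solutions, uniform bounds}\label{U}

\subsection{Approximate problem}

Take increasing finite dimensional spaces $\mathcal X_n\subset C_c^\infty(\Omega;\mathbb R^3)$ whose union is dense in $C_c^\infty(\Omega;\mathbb R^3)$ for the $C^2$ norm. For $\ep\in(0,1]$ choose smooth functions $\vr_{0,\ep}>0$ and $\vt_{0,\ep}\in[\underline\vt,\Ov\vt]$, constant near $\partial\Omega$, and $\vu_{0,\ep}\in\bigcup_n\mathcal X_n$, such that
\[
\vr_{0,\ep}\to\vr_0\text{ in }L^\gamma,\qquad\vt_{0,\ep}\to\vt_0\text{ a.e.},\qquad\sqrt{\vr_{0,\ep}}\,\vu_{0,\ep}\to\vv_0\text{ in }L^2.
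\]
Write
\[
\vJ=\vr\vu-\ep\nabla\vr,\qquad F=\bS(\vt,\bD\vu):\bD\vu,\qquad F_\ep=\ep\gamma\vr^{\gamma-2}|\nabla\vr|^2.
\]
For $n$ large we seek $\vr$, $\vt$ and $\vu\in C^1([0,T];\mathcal X_n)$, with these initial data and with $\partial_{\mathbf n}\vr=\partial_{\mathbf n}\vt=0$ on $\partial\Omega$, such that
\begin{align}
\partial_t\vr+\Div\vJ&=0,\label{U1}\\
\ddt\intO{\vr\vu\cdot\bphi}&=\intO{(\vu\otimes\vJ+p\,\mathbb I-\bS):\nabla\bphi},\qquad\bphi\in\mathcal X_n,\label{U2}\\
\partial_t(\vr\vt)+\Div(\vt\vJ)-\Delta K(\vt)&=F+F_\ep-\vr\vt\Div\vu.\label{U3}
\end{align}
Here $\vu\otimes\vJ:\nabla\bphi=\vu\cdot(\vJ\cdot\nabla)\bphi$.

Up to lower order terms this is the Galerkin system of \cite[Chapter 7]{F1} and \cite[Section 3.4]{FN}, and it is solved in the same way. Given $\vu\in C([0,\tau];\mathcal X_n)$, the linear parabolic equation \eqref{U1} has a unique solution. It has a bounded gradient and lies between two positive constants determined by the data and $\int_0^\tau\|\Div\vu\|_\infty\dt$. Then \eqref{U3} is a nondegenerate quasilinear parabolic equation. Its right-hand side is Lipschitz in $\vt$ and lies between $-c\vt$ and $c(1+\vt)$. It has a unique strong solution, which is bounded, bounded away from zero, and depends continuously on $\vu$. Schauder's theorem applied to \eqref{U2} gives a local solution. The estimates below keep $\vu$ bounded in $\mathcal X_n$, so the solution exists on $[0,T]$.

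\subsection{Balance laws}

Testing \eqref{U2} with $\vu$ and using \eqref{U1} and \eqref{U3}, we get
\begin{equation}\label{U4}
E'=\intO{(\vr\vt\Div\vu-F-F_\ep)},\qquad\ddt\Big(E+\intO{\vr\vt}\Big)=0.
\end{equation}
For $G\in C^2(0,\infty)$, multiplication of \eqref{U3} by $G'(\vt)$ gives
\begin{equation}\label{U5}
\partial_t(\vr G)+\Div\big(G\vJ-G'\kappa\nabla\vt\big)=G'(F+F_\ep-\vr\vt\Div\vu)-G''\kappa|\nabla\vt|^2.
\end{equation}
Equation \eqref{U1} yields
\begin{equation}\label{U6}
\partial_t(\vr\log\vr)+\Div(\vJ\log\vr-\ep\nabla\vr)=-\vr\Div\vu-\ep\frac{|\nabla\vr|^2}\vr.
\end{equation}
Subtracting this from \eqref{U5} with $G=\log\vt$, we obtain
\begin{equation}\label{U7}
\partial_t(\vr s)+\Div\big(s\vJ+\ep\nabla\vr-\kappa\nabla\log\vt\big)=\frac{F+F_\ep}\vt+\kappa|\nabla\log\vt|^2+\ep\frac{|\nabla\vr|^2}\vr.
\end{equation}
All these fluxes have zero normal component on $\partial\Omega$.

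\subsection{Energy estimates}\label{UE}

The bounds in this subsection are independent of $\ep$ and $n$. The mass is conserved, and \eqref{U4} gives
\begin{equation}\label{U8}
\sup_t\big(\|\vr\|_\gamma+\|\vr|\vu|^2\|_1+\|\vr\vu\|_{3/2}+\|\vr\vt\|_1\big)\le c.
\end{equation}
Hence $\intO{\vr s}$ is bounded above, and integration of \eqref{U7} yields
\begin{equation}\label{U9}
\sup_t\|\vr\log\vt\|_1+\intQ{\Big(\kappa|\nabla\log\vt|^2+\ep\frac{|\nabla\vr|^2}{\vr}\Big)}\le c.
\end{equation}
Since $\beta\ge2$, it follows from (E) that $\vt$ and $\log\vt$ are bounded in $L^2(0,T;W^{1,2})$. Thus $\vr\vt$ is bounded in $L^2(Q)$. The first identity in \eqref{U4}, Korn's inequality and \eqref{U9} now give
\begin{equation}\label{U10}
\intQ{\big(|\nabla\vu|^2+F_\ep+\ep|\nabla\vr|^2+|\vr\vu|^2+|\vJ|^2\big)}\le c.
\end{equation}

Next take $G=\sqrt{1+\vt}$ in \eqref{U5}. Together with (E), this bounds $(1+\vt)^{\beta/2+1/4}$ in $L^2(0,T;W^{1,2})$, and so $\vt$ in $L^{\beta+1/2}(0,T;L^{3\beta+3/2})$. Consequently, for some $q>1$,
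\begin{equation}\label{U11}
\|\vt\|_{L^{5/2}(Q)}+\|\vr\vt\|_{L^{15/7}(Q)}+\|\kappa\nabla\log\vt\|_{L^q(Q)}\le c.
\end{equation}
Finally, \eqref{U5} with $G=\vt/(1+\vt)$ shows that
\begin{equation}\label{U12}
\frac{\vr\vt}{1+\vt}\quad\text{is bounded in }BV\big(0,T;W^{3,2}(\Omega)^*\big).
\end{equation}

\section{Mechanical energy}\label{E}

This section is independent of the approximation. It gives a lower bound for the rate of change of the mechanical energy of a weak solution with a prescribed stress.

\begin{Proposition}\label{EP}
Let $\gamma>3$ and
\begin{gather*}
0\le\vr\in L^\infty(0,T;L^\gamma)\cap L^{\gamma+1}(Q),\qquad\vu\in L^2(0,T;W_0^{1,2}),\\
\vr|\vu|^2\in L^\infty(0,T;L^1),\qquad\bT\in L^2(Q;\mathbb R^{3\times3}).
\end{gather*}
Suppose that \eqref{i1} holds as in {\rm(A)}, that
\begin{equation}\label{E1}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla\vr^\gamma=\Div\bT\quad\text{in }\mathcal D'(Q),
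\end{equation}
and that $E'\le g$ in $\mathcal D'(0,T)$ for some $g\in L^1(0,T)$. Then, for a.a. $t$,
\[
\vr^\gamma(t)\in L^2(\Omega)\qquad\text{and}\qquad g(t)\ge-\intO{\bT:\nabla\vu\,(t)}.
\]
\end{Proposition}

The proof has three steps. We estimate a relative energy on short time intervals, use this estimate to bound the pressure, and then let the length of the interval tend to zero.

\subsection{Notation}

Set $f^2=1+\|\nabla\vu\|_2^2+\|\bT\|_2^2+|g|$ on $(0,T)$, with $f>0$ there, and $f=0$ elsewhere. The momentum has a representative in $C_{\rm weak}([0,T];L^{3/2})$. Let $\mathcal T$ be the set of common Lebesgue points of $E$, $g$, $f^2$, $\vu:(0,T)\to W_0^{1,2}$ and $\bT:(0,T)\to L^2$ at which this representative equals $\vr(t)\vu(t)$. The set $\mathcal T$ has full measure.

For $k\ge1$ put
\[
P=\vr^\gamma,\qquad P_k=\frac{kP}{k+P},\qquad H=\frac{P}{\gamma-1},\qquad H_k(\vr)=\vr\int_0^\vr\frac{P_k(z)}{z^2}\D z.
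\]
Then $\vr H_k'-H_k=P_k$, $0\le\vr P_k'\le\gamma P_k$ and $\partial_kP_k=P_k^2/k^2$. As functions of $\vr$, $(P-P_k)/P$ increases and $(P-P_k)/P^2$ decreases. Therefore
\begin{equation}\label{E2}
\frac{P-P_k}{2\gamma-1}\le H-H_k\le\frac{P-P_k}{\gamma-1}.
\end{equation}

Define
\[
Y_k(t)=\intO{PP_k}=k\intO{(P-P_k)}.
\]
As $k$ grows, $Y_k$ increases to $\intO{P^2}$, while $Y_k/k\le\|P\|_1$ decreases. Split $\vr=\vr^\flat+\vr^\sharp$, where $\vr^\flat=\vr\mathbf 1_{\{P\le k\}}$. We have $P\le2P_k$ on $\{P\le k\}$, and $\vr^3\le P\le2(P-P_k)$ on $\{P>k\}$. Hence
\begin{equation}\label{E3}
\begin{gathered}
\|P_k\|_2^2\le Y_k,\qquad\|P_k\|_3^3\le kY_k,\qquad\|\vr^\flat\|_{2\gamma}\le c(1+\|P_k\|_2)^{1/3},\\
\|\vr^\sharp\|_3^3\le2Y_k/k,\qquad\vr^\sharp\le2k^{-2/3}(P-P_k).
\end{gathered}
\end{equation}

For $0<h\le1$, we measure the pressure on the time scale $h$ by
\[
N_h(t)=\min\{N\ge1:\ Y_{N/h}(t)\le N^2\}.
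\]
By the monotonicity of $Y_k$ and $Y_k/k$, the inequality $Y_{N/h}\le N^2$ holds for every $N\ge N_h$, and
\begin{gather}
N_h\le c/h,\qquad N_h^2\le1+Y_{N_h/h},\label{E4}\\
Y_{N/h}\le CN^2\ \text{ with }C,N\ge1\quad\Longrightarrow\quad N_h\le CN.\label{E5}
\end{gather}
In particular, $N_{h_1}\le2N_{h_2}$ if $h_1\ge h_2/2$.

\subsection{Relative energy on a short time interval}

Let $M\ge1$ and $0<h\le1$. Let $t_0\in\mathcal T$ and $t_0<t_1\le\min\{t_0+h,T\}$ satisfy
\begin{equation}\label{E6}
f(t_0)\le M,\qquad\int_{t_0}^{t_1}f^2\dt\le Mh.
\end{equation}
Put $\vv=\vu(t_0)$, take $m$ and $\vV$ from (C), and set
\[
\delta^2=\intO{m^2\min\{1,hm\}^2}.
\]
Then $\delta\le cM$, and $\delta\to0$ as $h\to0$ for fixed $t_0$. For $N\ge N_h(t_0)$ and $k=N/h$, define
\[
X(t)=\intO{\Big(\frac12\vr|\vu-\vV|^2+(H-H_k)(\vr)\Big)}\ge0.
\]

\begin{Lemma}\label{EL}
There is a constant $C$, depending on $M$ but not on $t_0,t_1,h,N$, such that for $t\in\mathcal T\cap(t_0,t_1]$
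\begin{equation}\label{E7}
\begin{aligned}
X(t)\le{}&\frac Ch\int_{t_0}^tX\D\tau+\int_{t_0}^t\Big(g+\intO{\bT:\nabla\vv}\Big)\D\tau\\
&+C\frac hNY_k(t_0)+CN\Big(h\delta+\int_{t_0}^t\|\nabla(\vu-\vv)\|_2\D\tau\Big).
\end{aligned}
\end{equation}
Moreover, $N_h(t)\le CN_h(t_0)$.
\end{Lemma}

\begin{proof}
We have $|\nabla\vV|\le c\min\{m,1/h\}$. The set $O=\{m>1/h\}\cap\Omega$ has measure at most $h^2\delta^2$. Together with the Gagliardo--Nirenberg inequality, this gives
\begin{equation}\label{E8}
\|\nabla(\vv-\vV)\|_2+h\|\nabla\vV\|_4^2\le c\delta,\qquad\|\vV\|_6\le C,\qquad\|\vV\|_\infty\le Ch^{-1/3}.
\end{equation}
At time $t_0$, by \eqref{E3} and H\"older's inequality,
\[
\intO{\vr|\vv-\vV|^2}\le\big(\|\vr^\flat\|_6|O|^{1/2}+\|\vr^\sharp\|_3|O|^{1/3}\big)\|\vv-\vV\|_6^2\le CN^{1/3}h\delta.
\]
Thus, by \eqref{E2},
\begin{equation}\label{E9}
X(t_0)\le CNh\delta+c\frac hNY_k(t_0).
\end{equation}

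The renormalized equation with $b=P_k^2$ gives $\ddt\|P_k\|_2^2\le ck\|P_k\|_2f$. Hence
\begin{equation}\label{E10}
\|P_k(t)\|_2\le N+ck\int_{t_0}^tf\D\tau\le CN\quad\text{on }[t_0,t_1].
\end{equation}

Now test \eqref{E1} with $\vV$, test \eqref{i1} with $|\vV|^2/2$, and use the renormalized equation with $b=H_k$. Combined with $E'\le g$, these identities yield
\begin{align*}
X(t)\le X(t_0)+\int_{t_0}^tg\D\tau+\int_{t_0}^t\int_\Omega\Big[&\bT:\nabla\vV+P_k\Div(\vu-\vV)\\
&-(P-P_k)\Div\vV-\vr(\vu\cdot\nabla)\vV\cdot(\vu-\vV)\Big]\dx\D\tau.
\end{align*}
We estimate the four terms in the brackets. Replacing $\vV$ by $\vv$ in the first one costs at most $Ch\delta$. By \eqref{E10}, the space integral of the second one is at most $CN(\|\nabla(\vu-\vv)\|_2+\delta)$. That of the third one is at most $cX/h$, by \eqref{E2}. For the last one we write $\vu=(\vu-\vV)+\vV$ and obtain the bound
\[
\frac chX+h\intO{\vr|\vV|^2|\nabla\vV|^2}.
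\]
By \eqref{E3}, \eqref{E8}, \eqref{E10} and $k\ge1/h$,
\begin{align*}
h\intO{\vr^\flat|\vV|^2|\nabla\vV|^2}&\le\|\vr^\flat\|_6\|\vV\|_6^2\,h\|\nabla\vV\|_4^2\le CN\delta,\\
h\intO{\vr^\sharp|\vV|^2|\nabla\vV|^2}&\le Ch^{-5/3}k^{-2/3}X\le\frac ChX.
\end{align*}
With \eqref{E9}, this proves \eqref{E7}.

Finally take $N=N_h(t_0)$. By \eqref{E6}, \eqref{E7} and Gronwall's lemma, $X(t)\le CNh$. Therefore $Y_k(t)\le ckX(t)\le CN^2$, and \eqref{E5} gives the last assertion.
\end{proof}

\subsection{Square integrability of the pressure}

Let $\mathcal G\subset(0,T)$ be a nonempty compact set on which the maximal function of $f^2$ is bounded. Countably many such sets cover almost all of $(0,T)$. It is therefore enough to show that
\begin{equation}\label{E11}
\int_{\mathcal G}\intO{P^2}\dt<\infty.
\end{equation}
We test \eqref{E1} with $\cB P_k$, where the level $k=k(t)$ is large near $\mathcal G$ and is adapted to the solution.

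\medskip\noindent\emph{Step 1: choice of the level.} For $h_0\in(0,1)$ let
\[
h(t)=\tfrac12\min\{1,h_0+\operatorname{dist}(t,\mathcal G)\}.
\]
In this subsection constants may depend on $\mathcal G$ and on the solution, but not on $h_0$. We have $|h'|\le\frac12$, the values $h(0)$ and $h(T)$ are at least $1/C$, and
\begin{equation}\label{E12}
\int_{t-2h(t)}^{t+2h(t)}f^2\D\tau\le Ch(t)\quad\text{for all }t\in[0,T].
\end{equation}
Indeed, either $h(t)=\frac12$, or this interval lies within distance $4h(t)$ of a point of $\mathcal G$. Note also that
\begin{equation}\label{E13}
\tfrac12h(t)\le h(\tau)\le\tfrac32h(t)\quad\text{if }|\tau-t|\le h(t).
\end{equation}

Put $N(t)=N_{h(t)}(t)$, and define the Lipschitz function $A\ge1$ by
\begin{equation}\label{E14}
hA'+A=N,\qquad A(0)=1.
\end{equation}
We claim that $N\le CA$ on $\mathcal T$. If $t\le h(t)$, then $h(t)\ge\frac23h(0)$, and the claim follows from \eqref{E4}. Otherwise let $I=(t-h(t),t)$. By \eqref{E12}, at least half of the points $t_0\in I$ satisfy \eqref{E6} with $t_1=t$, $h=h(t)$ and a fixed $M$. For these points, Lemma~\ref{EL} and \eqref{E13} give
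\[
N(t)\le CN_{h(t)}(t_0)\le2CN(t_0).
\]
On the other hand, by \eqref{E13} and \eqref{E14},
\[
A(t)\ge\int_I\frac{N(t_0)}{h(t_0)}\exp\Big(-\int_{t_0}^t\frac{\D\tau}{h(\tau)}\Big)\D t_0\ge\frac{2\mathrm e^{-2}}{3h(t)}\int_IN(t_0)\D t_0.
\]
This proves the claim.

Set $k=A/h$ and $Y(t)=Y_{k(t)}(t)$. The claim, \eqref{E4} and the monotonicity of $Y_k$ and $Y_k/k$ imply
\begin{equation}\label{E15}
|A'|\le C\frac Ah,\qquad|k'|\le C\frac{k^2}A,\qquad Y\le CA^2,\qquad N^2\le1+CY.
\end{equation}
Multiplying \eqref{E14} by $A$, we get
\[
\frac12\big[hA^2\big]_0^T+\int_0^T\Big(1-\frac{h'}2\Big)A^2\dt=\int_0^TNA\dt.
\]
Consequently,
\begin{equation}\label{E16}
A(T)^2+\int_0^TA^2\dt\le C\Big(1+\int_0^TY\dt\Big).
\end{equation}

\medskip\noindent\emph{Step 2: the momentum equation.} Since $k$ is Lipschitz, (A) gives
\[
\partial_tP_k+\Div(P_k\vu)=Z,\qquad Z=(P_k-\vr P_k')\Div\vu+k'\frac{P_k^2}{k^2}.
\]
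By \eqref{E15}, $|Z|\le CP_k(|\Div\vu|+P_k/A)$, and the factor in parentheses has $L^2$ norm at most $Cf$. So
\[
\|Z\|_1+\|P_k\vu\|_{3/2}\le Cf\|P_k\|_2,\qquad\|Z\|_{6/5}+\|P_k\vu\|_2\le Cf\|P_k\|_3.
\]
For fixed $h_0$, the field $\bphi=\cB P_k$ belongs to $L^\infty(0,T;W_0^{1,q})$ for all finite $q$, and $\partial_t\bphi\in L^2(0,T;L^6)$. It is admissible in \eqref{E1}, whence
\begin{align*}
\int_0^TY\dt={}&\Big[\intO{\vr\vu\cdot\bphi}\Big]_0^T+\frac1{|\Omega|}\int_0^T\|P\|_1\|P_k\|_1\dt+\intQ{\bT:\nabla\bphi}\\
&-\intQ{\Big(\vr\vu\otimes\vu:\nabla\bphi+\vr\vu\cdot\cB\big[Z-\Div(P_k\vu)\big]\Big)}.
\end{align*}
The first line on the right is at most $CA(T)+C\int_0^TfA\dt$.

In the second line we split $\vr=\vr^\flat+\vr^\sharp$ at the level $k(t)$. Let $1/r=1/(2\gamma)+1/6$. Since $\gamma>3$, we have $r>3$, and (B) gives $\|\cB Z\|_{r'}\le c\|Z\|_1$. By (B) again, the space integral is bounded by a multiple of
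\begin{align*}
&\big(\|\vr^\flat\|_6\|P_k\|_2+\|\vr^\sharp\|_3\|P_k\|_3\big)\|\vu\|_6^2
+\|\vr^\flat\vu\|_r\|Z\|_1+\|\vr^\flat\vu\|_3\|P_k\vu\|_{3/2}\\
&\qquad+\|\vr^\sharp\vu\|_2\big(\|Z\|_{6/5}+\|P_k\vu\|_2\big)\\
&\le Cf^2\big(\|\vr^\flat\|_{2\gamma}\|P_k\|_2+\|\vr^\sharp\|_3\|P_k\|_3\big)\le Cf^2A^{4/3}.
\end{align*}
The last step uses \eqref{E3} and $Y\le CA^2$. The powers of $k$ cancel in it.

\medskip\noindent\emph{Step 3: conclusion.} By \eqref{E13} and \eqref{E15}, $A(t)\le CA(\tau)$ whenever $|\tau-t|\le h(t)$. Averaging in $\tau$ and using Fubini's theorem and \eqref{E12}, we find
\[
\int_0^Tf^2A^{4/3}\dt\le C\int_0^T\frac{A(\tau)^{4/3}}{h(\tau)}\int_{|t-\tau|\le2h(\tau)}f^2(t)\dt\D\tau\le C\int_0^TA^{4/3}\D\tau.
\]
Inserting Step 2 into \eqref{E16}, we arrive at
\[
A(T)^2+\int_0^TA^2\dt\le C\Big(1+A(T)+\int_0^TA^{4/3}\dt\Big).
\]
Hence $\int_0^TY\dt\le C\int_0^TA^2\dt\le C$. On $\mathcal G$ we have $k\ge2/h_0$. Letting $h_0\to0$, we obtain \eqref{E11} by monotone convergence.

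\subsection{Proof of Proposition \ref{EP}}

Let $t_0\in\mathcal T$ be such that $P(t_0)\in L^2$, and suppose that
\[
g(t_0)+\intO{\bT(t_0):\nabla\vu(t_0)}=-\alpha<0.
\]
Condition \eqref{E6} holds with $t_1=t_0+h$ and a fixed $M$ for all small $h$. Fix $N\ge1+\|P(t_0)\|_2$. Then $N\ge N_h(t_0)$ for every $h$. Since $t_0$ is a Lebesgue point, \eqref{E7} becomes
\[
X(t)\le\frac Ch\int_{t_0}^tX\D\tau-\alpha(t-t_0)+C\frac hN+o(h)\qquad\text{as }h\to0,
\]
uniformly for $t\in\mathcal T\cap(t_0,t_0+h)$, with $C$ independent of $N$.

We drop the term with $\alpha$ and apply Gronwall's lemma to get $X\le Ch/N+o(h)$. We then insert this into the same inequality at a time $t\ge t_0+h/2$ and use $X(t)\ge0$. The result is $\alpha/2\le C/N+o(1)$. Letting $h\to0$ and then $N\to\infty$, we reach a contradiction. \qed

\section{Convergence}\label{C}

We pass to subsequences without relabeling them.

\subsection{Compactness outside the vacuum}

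\begin{Lemma}\label{CL1}
Let $(\vr_j,\vt_j,\vu_j)$ obey the bounds of Section~\ref{UE} and satisfy \eqref{U1} with $\ep=\ep_j\le1$. Suppose that \eqref{U2} holds, for each fixed $\bphi\in\bigcup_n\mathcal X_n$, once $j$ is large. Then
\begin{gather*}
\vr_j\to\vr\text{ in }C_{\rm weak}([0,T];L^\gamma),\qquad\vu_j\to\vu,\ \vt_j\to\vt\text{ weakly in }L^2(0,T;W^{1,2}),\\
\vr_j\vu_j\to\vr\vu\text{ in }C_{\rm weak}([0,T];L^{3/2}),\qquad\vr_j\vu_j\otimes\vu_j\to\vr\vu\otimes\vu\text{ weakly in }L^{6/5}(Q),
\end{gather*}
and $\vt_j\to\vt$ a.e. on $\{\vr>0\}$.
\end{Lemma}

\begin{proof}
We use the identity
\begin{equation}\label{C1}
\intO{\vu_j\otimes\nabla\vr_j:\nabla\bphi}=-\intO{\vr_j(\vu_j\cdot\Delta\bphi+\nabla\vu_j:\nabla\bphi)}.
\end{equation}
With it, \eqref{U1} and \eqref{U2} show that $\vr_j$ and $\vr_j\vu_j$ are weakly equicontinuous in time. Hence both converge strongly in $L^2(0,T;W^{1,2}(\Omega)^*)$, which identifies their products with $\vu_j$.

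Let $G_j=\vt_j/(1+\vt_j)$. The functions $G_j$ and $G_j^2$ converge weakly in $L^2(0,T;W^{1,2})$ to some $\Ov G$ and $\Ov{G^2}$. Thus $\vr_jG_j\to\vr\Ov G$ and $\vr_jG_j^2\to\vr\Ov{G^2}$ weakly. By \eqref{U12} and the Aubin--Lions--Simon lemma, the first convergence is strong in $L^2(0,T;W^{1,2}(\Omega)^*)$. Therefore $\vr\Ov{G^2}=\vr\Ov G^2$, and $G_j$ converges strongly on $\{\vr>0\}$.
\end{proof}

\subsection{Strong convergence of the density}

The next proof follows \cite{L,F2}. We include it to show that it requires no information on the temperature in the vacuum.

\begin{Lemma}\label{CL2}
There are $\ep_j\to0$ and $n_j\to\infty$ such that the corresponding densities converge in $L^\gamma(Q)$ to some $\vr\in L^{\gamma+1}(Q)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: $n\to\infty$ for fixed $\ep$.} Denote the limit given by Lemma~\ref{CL1} by $(\vr_\ep,\vt_\ep,\vu_\ep)$. By \eqref{U8} and \eqref{U10}, the densities are bounded in $L^2(0,T;W^{1,2})\cap L^{5\gamma/3}(Q)$. So they converge in $L^\gamma(Q)$. Moreover,
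\[
\ddt\intO{\log\vr}=\intO{\big(\ep|\nabla\log\vr|^2-\vu\cdot\nabla\log\vr\big)}\ge-\frac1{4\ep}\|\vu\|_2^2.
\]
By Fatou's lemma $\vr_\ep>0$ a.e., and so the temperatures converge a.e. in $Q$. Using \eqref{C1}, we see that the limit satisfies \eqref{U1}, and \eqref{U2} for all $\bphi\in C_c^\infty(\Omega)$. It inherits the bounds of Section~\ref{UE} and, by \eqref{U6}, the inequality
\begin{equation}\label{C2}
\intO{\vr_\ep\log\vr_\ep(\tau)}+\int_0^\tau\intO{\vr_\ep\Div\vu_\ep}\dt\le\intO{\vr_{0,\ep}\log\vr_{0,\ep}}.
\end{equation}

\emph{Step 2: pressure estimate.} Test the momentum equation with $\cB\vr_\ep$, whose time derivative is $-\cB\Div\vJ_\ep$. By (B),
\[
\intQ{\vr_\ep^{\gamma+1}}\le c+c\int_0^T\Big(\|\vr_\ep\vu_\ep\|_2\|\vJ_\ep\|_2+\|\vu_\ep\|_6\|\vJ_\ep\|_2\|\vr_\ep\|_3+\|\bS_\ep\|_2\|\vr_\ep\|_2\Big)\dt\le c.
\]
Now let $\ep\to0$ and apply Lemma~\ref{CL1} again. The limit $(\vr,\vu)$ solves \eqref{i1}. It also solves \eqref{i2}, with $p$ and $\bS$ replaced by the weak limits of $p_\ep$ and $\bS_\ep$.

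\emph{Step 3: effective viscous flux.} Extend densities and velocities by zero, and put $r_\ep=\vr_\ep-\vr$. Let $0\le\zeta\in C_c^\infty(Q)$. Test the approximate momentum equation with $\zeta\nabla\Delta^{-1}\vr_\ep$ and the limit one with $\zeta\nabla\Delta^{-1}\vr$.

The terms containing $\ep\nabla\vr_\ep$ tend to zero by \eqref{U10}. The terms containing a derivative of $\zeta$ converge, because $\nabla\Delta^{-1}\vr_\ep$ converges uniformly on $Q$. The remaining inertial terms add up to
\[
\intQ{\vu_\ep\cdot\big(\vr_\ep\cR[\zeta\vr_\ep\vu_\ep]-\cR[\vr_\ep]\zeta\vr_\ep\vu_\ep\big)}.
\]
The expression in parentheses is bounded in $L^\infty(0,T;L^q)$ for some $q>1$. By (D) it converges weakly, at every time, to the same expression for the limit. It is also bounded in $L^2(0,T;L^{q_1})$, where $1/q_1=2/\gamma+1/6<5/6$. By Ehrling's lemma it converges strongly in $L^2(0,T;W^{-1,2})$, and so the integral converges. We conclude that
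\begin{equation}\label{C3}
\intQ{\zeta\big(p_\ep r_\ep-\bS_\ep:\cR[r_\ep]\big)}\to0.
\end{equation}

Let $\xi_\ep=\zeta\mu(\vt_\ep)$ and $\lambda=\frac43\mu+\eta$. Then
\[
\intO{\zeta\bS_\ep:\cR[r_\ep]}=\intO{\zeta\lambda(\vt_\ep)r_\ep\Div\vu_\ep}+2\intO{\nabla\vu_\ep:[\xi_\ep,\cR]r_\ep}.
\]
The commutator tends to zero in $L^2(Q)$. Indeed, replacing $\xi_\ep$ by its mollification $\xi_{\ep,\omega}$ in $x$ changes it by at most
\[
c\|\xi_\ep-\xi_{\ep,\omega}\|_6\|r_\ep\|_3\le c\big(\omega\|\nabla\xi_\ep\|_2\big)^{1/3}
\]
in $L^2(\Omega)$. For fixed $\omega$ the functions $\xi_{\ep,\omega}(t)$ have a common compact support and are precompact in the uniform norm. Since $r_\ep(t)\to0$ weakly in $L^2$, (D) applies at each time.

Next, $p_\ep r_\ep\ge(\vr^\gamma+\vr\vt_\ep)r_\ep$. The right-hand side tends to zero weakly, since $\vr\vt_\ep\to\vr\vt$ in $L^2(Q)$. Hence \eqref{C3} gives
\[
\liminf_{\ep\to0}\intQ{\zeta\lambda(\vt_\ep)r_\ep\Div\vu_\ep}\ge0.
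\]
Let $d$ be the weak limit of $r_\ep\Div\vu_\ep$ in $L^{6/5}(Q)$. On $\{\vr=0\}$ we have $r_\ep\to0$ in $L^2$, because $\vr_\ep\ge0$. On $\{\vr>0\}$ the bounded functions $\lambda(\vt_\ep)$ converge a.e. to a positive limit. Thus $d\ge0$.

Comparing \eqref{C2} with the identity for $\vr\log\vr$ from (A), we obtain
\[
\limsup_{\ep\to0}\intO{\vr_\ep\log\vr_\ep(\tau)}\le\intO{\vr\log\vr(\tau)}.
\]
By strict convexity and Step 2, $\vr_\ep\to\vr$ in $L^\gamma(Q)$. A diagonal choice of $n_j$ completes the proof.
\end{proof}

\subsection{Limit in the mechanical equations}

From now on $(\vr_j,\vt_j,\vu_j)$ denotes the solution of \eqref{U1}--\eqref{U3} with parameters $\ep_j$, $n_j$, and $(\vr,\vt,\vu)$ is its limit from Lemma~\ref{CL1}. By Lemmas~\ref{CL1} and \ref{CL2} and by \eqref{U11},
\begin{equation}\label{C4}
\vr_jG(\vt_j)\to\vr G(\vt)\ \text{ in }L^2(Q)\quad\text{for every }G\in C[0,\infty)\text{ of at most linear growth}.
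\end{equation}
In particular, conditions (i) and (iv) of Definition~\ref{MD} hold.

Put $\vz_j=\nabla\log w(\vt_j)$. By \eqref{M2}, $|\vz_j|\le c|\nabla\log\vt_j|$. The sequence $(\log\vt_j,\vz_j,\bD\vu_j)$ is thus bounded in $L^2(Q)$. So $(\vt_j,\vz_j,\bD\vu_j)$ generates a Young measure $\nu_{t,x}$ consisting of probability measures on $(0,\infty)\times\mathbb R^3\times\mathbb R^{3\times3}_{\rm sym}$.

We write $\Ov\Phi=\langle\nu_{t,x};\Phi\rangle$ for continuous functions $\Phi(\vt,\vz,\bD)$. This is the weak limit of $\Phi(\vt_j,\vz_j,\bD\vu_j)$ when that sequence is equi-integrable. If $\Phi\ge0$, it is a lower bound for the limit inferior in the sense of distributions.

The limit satisfies \eqref{E1}, with initial momentum $\vm_0$ and
\begin{equation}\label{C5}
\bT=\Ov\bS-\vr\vt\,\mathbb I\in L^2(Q).
\end{equation}
With $F=\bS(\vt,\bD):\bD$, the first identity in \eqref{U4} gives
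\begin{equation}\label{C6}
E'\le\intO{\big(\vr\vt\Div\vu-\Ov F\big)}\quad\text{in }\mathcal D'(0,T).
\end{equation}

\subsection{Ballistic energy}

We derive a second upper bound for $E'$. Let the indices $1,2$ refer to two independent copies of the variables $(\vt,\vz,\bD)$, and set
\[
\mathcal V(t,x)=\iint w_1w_2\,|\vz_1-\vz_2|^2\D\nu_{t,x}(1)\D\nu_{t,x}(2)\ge0.
\]

\begin{Proposition}\label{CP}
The functions $\Ov w\;\Ov{F/w}$ and $\mathcal V$ are integrable over $Q$, and
\begin{equation}\label{C7}
E'\le\intO{\Big(\vr\vt\Div\vu-\Ov w\;\Ov{F/w}-\mathcal V\Big)}\quad\text{in }\mathcal D'(0,T).
\end{equation}
\end{Proposition}

Formally, we divide \eqref{U3} by $w(\vt_j)$ and pass to the limit. We then multiply the resulting entropy inequality by the test temperature $\Ov w$ and subtract it from the total energy balance. The function $\Ov w$ has no regularity in time, but it equals $w(\vt)$ wherever $\vr>0$. The proof uses this coincidence to give the time differences a sign.

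\begin{proof}
\emph{Step 1: truncation.} Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$, $\chi>0$ on $[0,2)$ and $\chi=0$ on $[2,\infty)$. For $L\ge1$ let $\chi_L(\vt)=\chi(\vt/L)$. Define bounded functions $w_L$, $\sigma_L$, $\Theta_L$, vanishing at zero, by
\[
w_L'=\chi_Lw',\qquad\sigma_L'=\frac{\chi_L}w,\qquad\Theta_L'=w_L\sigma_L'.
\]
Here $1/w$ is integrable near zero. Since $w_L$ is a concave function of $w$, we have $\chi_Lw\le w_L\le w$, and $w_L/w$ is nonincreasing. Therefore $\Theta_L$ is concave, $0\le\Theta_L'\le1$, and $\Theta_L(\vt)=\vt$ for $\vt\le L$.

We may write $\sigma_L=\Sigma(w_L)$, where $\Sigma$ is continuous and increasing on the range of $w_L$. Let $\Lambda(y)=\int_0^y\Sigma$. Then $\Theta_L=w_L\sigma_L-\Lambda(w_L)$. The convexity of $\Lambda$ gives, for $y$ in that range,
\begin{equation}\label{C8}
\Theta_L(\vt)-y\sigma_L(\vt)+\Lambda(y)\ge0,\qquad\text{with equality if }y=w_L(\vt).
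\end{equation}

Let $W=\Ov{w_L}$ and $\vz_L=\chi_Lw\vz/w_L$, so that $\vz_L$ stands for $\nabla\log w_L$. Then
\[
W\in L^\infty(Q)\cap L^2(0,T;W^{1,2}),\qquad\nabla W=\Ov{w_L\vz_L},\qquad W=w_L(\vt)\ \text{ a.e. on }\{\vr>0\}.
\]

\emph{Step 2: limit inequalities.} Since $\kappa=2ww'$, the approximate solutions satisfy
\[
\sigma_L'\kappa\nabla\vt=2\nabla w_L,\qquad-\sigma_L''\kappa|\nabla\vt|^2\ge2\chi_L\frac{|\nabla w|^2}w\ge2\frac{|\nabla w_L|^2}{w_L}.
\]
Take $G=\sigma_L$ in \eqref{U5} and let $j\to\infty$, using \eqref{C4}. For $0\le\varphi\in C^1(\Ov\Omega)$ we obtain
\begin{equation}\label{C9}
\ddt\intO{\vr\sigma_L(\vt)\varphi}\ge\intO{\Big[\big(\vr\sigma_L(\vt)\vu-2\nabla W\big)\cdot\nabla\varphi+\big(\mathcal P-\vr\vt\sigma_L'(\vt)\Div\vu\big)\varphi\Big]},
\end{equation}
where
\[
\mathcal P=\Ov{\chi_LF/w}+2\,\Ov{w_L|\vz_L|^2}\ge0.
\]
The choice $\varphi=1$ shows that $\mathcal P\in L^1(Q)$. The flux in \eqref{C9} belongs to $L^2(Q)$. By approximation, \eqref{C9} holds for all $0\le\varphi\in W^{1,2}\cap L^\infty(\Omega)$, in integrated form, between any two Lebesgue points of $\vr\sigma_L(\vt):(0,T)\to L^1$.

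Similarly, take $G=\Theta_L$ in \eqref{U5} and put $I(t)=\intO{\vr\Theta_L(\vt)}$. We find that
\begin{equation}\label{C10}
t\mapsto I(t)+\int_0^t\intO{\vr\vt\Theta_L'(\vt)\Div\vu}\D\tau
\end{equation}
agrees a.e. with a nondecreasing function. In particular, after removing a null set of times, $I$ is differentiable a.e.

\emph{Step 3: the test temperature.} Let $t_0$ be such a point of differentiability at which $W=w_L(\vt)$ a.e. on $\{\vr(t_0)>0\}$. We also require $t_0$ to be a Lebesgue point of $\vr\vu$ and of the flux in \eqref{C9}, with values in $L^2$, and of $\vr\sigma_L(\vt)$ and the source in \eqref{C9}, with values in $L^1$. Almost every $t_0$ qualifies.

Put $y=W(t_0)$. Multiply \eqref{C8} by $\vr$ and integrate over $\Omega$. Since equality holds at $t_0$,
\[
I(t)-I(t_0)\ge\Big[\intO{\vr\big(y\sigma_L(\vt)-\Lambda(y)\big)}\Big]_{t_0}^t.
\]
Use \eqref{C9} with $\varphi=y$, and the equation of continuity with the test function $\Lambda(y)$. For a.a. $t>t_0$ this gives
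\[
I(t)-I(t_0)\ge\int_{t_0}^t\intO{\Big[\big(\vr(\sigma_L(\vt)-\Sigma(y))\vu-2\nabla W\big)\cdot\nabla y+\big(\mathcal P-\vr\vt\sigma_L'(\vt)\Div\vu\big)y\Big]}\D\tau.
\]
Divide by $t-t_0$ and let $t\to t_0$. At time $t_0$ we have $\vr(\sigma_L(\vt)-\Sigma(y))=0$ and $\vr y\sigma_L'(\vt)=\vr\Theta_L'(\vt)$. Hence, a.e. in $(0,T)$,
\begin{equation}\label{C11}
I'+\intO{\vr\vt\Theta_L'(\vt)\Div\vu}\ge\intO{\big(W\mathcal P-2|\nabla W|^2\big)}.
\end{equation}
Because the function \eqref{C10} is monotone, \eqref{C11} also holds in $\mathcal D'(0,T)$.

\emph{Step 4: $L\to\infty$.} Symmetrization gives
\[
W\mathcal P-2|\nabla W|^2=\iint\Big(\chi_L(\vt_1)\frac{w_L(\vt_2)}{w(\vt_1)}F_1+w_L(\vt_1)w_L(\vt_2)\,|\vz_{L,1}-\vz_{L,2}|^2\Big)\D\nu(1)\D\nu(2).
\]
The integrand is nonnegative. Once $L\ge\max\{\vt_1,\vt_2\}$, it equals
\[
\frac{w_2}{w_1}F_1+w_1w_2|\vz_1-\vz_2|^2.
\]
We apply Fatou's lemma on the right of \eqref{C11} and dominated convergence on the left, and obtain
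\[
\ddt\intO{\vr\vt}+\intO{\vr\vt\Div\vu}\ge\intO{\Big(\Ov w\;\Ov{F/w}+\mathcal V\Big)}.
\]
As $\intO{\vr\vt}$ is bounded in time, the right-hand side is integrable. Subtracting this inequality from the total energy balance (iv) gives \eqref{C7}.
\end{proof}

\subsection{Strong convergence of the temperature}

Hypothesis \eqref{M3} is used only in the following inequality.

\begin{Lemma}\label{CL3}
Let $\vt_1,\vt_2>0$, let $\bD_1,\bD_2$ be symmetric matrices, and put $\bS_i=\bS(\vt_i,\bD_i)$. Then
\[
2\big(\bS_1:\bD_2+\bS_2:\bD_1\big)\le\Big(1+\frac{w_2}{w_1}\Big)\bS_1:\bD_1+\Big(1+\frac{w_1}{w_2}\Big)\bS_2:\bD_2.
\]
\end{Lemma}

\begin{proof}
The traceless parts and the traces can be treated separately. So it is enough to show that, for real $a_1,a_2$,
\[
2(\mu_1+\mu_2)a_1a_2\le(w_1+w_2)\Big(\frac{\mu_1}{w_1}a_1^2+\frac{\mu_2}{w_2}a_2^2\Big),
\]
and likewise for $\eta$. The discriminant condition for this inequality is
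\[
0\le(w_1+w_2)^2\mu_1\mu_2-(\mu_1+\mu_2)^2w_1w_2=(\mu_1w_1-\mu_2w_2)(\mu_2w_1-\mu_1w_2).
\]
By \eqref{M3}, both factors are nonnegative if $\vt_1\ge\vt_2$, and both are nonpositive otherwise.
\end{proof}

Integrating Lemma~\ref{CL3} with respect to $\nu\otimes\nu$, we get
\begin{equation}\label{C12}
2\,\Ov\bS:\bD\vu\le\Ov F+\Ov w\;\Ov{F/w}\quad\text{a.e. in }Q.
\end{equation}
Take the arithmetic mean of \eqref{C6} and \eqref{C7}. In view of \eqref{C5} and \eqref{C12}, it yields
\[
E'\le g:=-\intO{\bT:\nabla\vu}-\frac12\intO{\mathcal V}\quad\text{in }\mathcal D'(0,T),
\]
where $g\in L^1(0,T)$. By Proposition~\ref{EP}, $g\ge-\intO{\bT:\nabla\vu}$ a.e. Therefore
\[
\mathcal V=0\quad\text{a.e. in }Q.
\]

As $w>0$, the $\vz$-marginal of $\nu_{t,x}$ is a Dirac mass. Hence $\vz_j$ converges in measure, and so in $L^1(Q)$. The functions $\ell_j=\log w(\vt_j)$ are bounded in $L^2(Q)$ and converge a.e. on $\{\vr>0\}$. Applying (E) with the limit density, we find
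\[
\|\ell_i-\ell_j\|_{L^1(Q)}\le c\|\vz_i-\vz_j\|_{L^1(Q)}+c\intQ{\vr|\ell_i-\ell_j|}\to0\qquad\text{as }i,j\to\infty.
\]
Together with \eqref{U11}, this proves that, along a subsequence,
\begin{equation}\label{C13}
\vt_j\to\vt>0\quad\text{a.e. in }Q\text{ and in }L^2(Q).
\end{equation}

\subsection{Proof of Theorem \ref{MT}}

By \eqref{C13}, $\Ov\bS=\bS(\vt,\bD\vu)$. This gives the momentum equation (ii).

It remains to pass to the limit in \eqref{U7}. We have $\vr_j\log\vr_j\to\vr\log\vr$ in $L^2(Q)$, and $\log\vt_j\to\log\vt$ weakly in $L^2(0,T;W^{1,2})$. Since $\vr_j$ and $\vr_j\vu_j$ converge strongly in the dual of the latter space, $\vr_js_j\to\vr s$ and $\vr_js_j\vu_j\to\vr s\vu$ weakly.

The artificial flux $\ep_j(1-s_j)\nabla\vr_j$ tends to zero in $L^1(Q)$. This follows from \eqref{U9} and \eqref{U10}, because $\log\vt_j$ and $\sqrt{\vr_j}\log\vr_j$ are bounded in $L^2(Q)$. By \eqref{U11} and \eqref{C13}, the flux $\kappa(\vt_j)\nabla\log\vt_j$ converges weakly to $\kappa(\vt)\nabla\log\vt$.

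We drop the nonnegative production terms that contain $\ep$. The other two are nonnegative and convex in $(\bD,\vz)$ for fixed $\vt$. They are lower semicontinuous, by \eqref{C13} and Jensen's inequality for $\nu_{t,x}$. The initial entropies converge in $L^1(\Omega)$. This proves (iii), and $(\vr,\vt,\vu)$ is a weak solution.

Finally, $E$ is bounded and $E'\le-\intO{\bT:\nabla\vu}$ in $\mathcal D'(0,T)$. So $E$ has bounded variation, and the singular part of its derivative is nonpositive. We apply Proposition~\ref{EP} once more, with $g$ the absolutely continuous part of $E'$, and obtain \eqref{M6}. \qed

\section{Conclusion}

Under hypotheses \eqref{M1}--\eqref{M3}, radiation is not needed for the global solvability of the Navier--Stokes--Fourier system with temperature dependent viscosities. The matter fixes the velocity and the temperature around the vacuum, as a penalization fixes boundary values. The ballistic energy inequality \eqref{C7} and Proposition~\ref{EP} then exclude oscillations inside it.

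The proof of Proposition~\ref{EP} needs $\gamma>3$ and a square integrable stress. For this reason smaller exponents $\gamma$ and viscosities that are unbounded at high temperature remain open, although Lemma~\ref{CL3} does not require boundedness. We also do not know whether condition \eqref{M3} can be removed.

\end{document}
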